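# Uniform Lossy Kernels without Protrusion Replacement: Reducing Treewidth via Menger's Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a finite family $\mathcal F$ of graphs, $\mathcal F$-Deletion asks for $k$ vertices that hit every minor from $\mathcal F$ in a given graph. If $\mathcal F$ contains a planar graph, the problem has a polynomial kernel, but the exponent must grow with $\mathcal F$, even for Treewidth-$\eta$-Deletion. Sharma and Włodarczyk [STACS 2026] made the exponent absolute by losing a factor of 2. They gave a 2-lossy kernel for Treewidth-$\eta$-Deletion and a 2-lossy compression for $\mathcal F$-Deletion, with $O_{\mathcal F}(k^5)$ vertices and size $O_{\mathcal F}(k^6)$.

We give a short proof of this theorem that uses no protrusion replacement. The kernel only has to record the cost of disconnecting the boundary vertices of each protrusion, and Menger's theorem yields a small minor that does so. As a by-product, the compression becomes a kernel, with $2^{O(\eta^2)}k^5$ vertices and edges, where $\eta$ bounds the treewidth of $\mathcal F$-minor-free graphs.

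## 1 Introduction

Fix a finite family $\mathcal F$ of graphs. An *$\mathcal F$-deletion set* of a graph $G$ is a vertex set whose removal leaves no graph from $\mathcal F$ as a minor, and $\mathcal F$-Deletion is the task of finding one of size at most $k$. Vertex Cover and Feedback Vertex Set are the cases $\{K_2\}$ and $\{K_3\}$. We assume throughout that $\mathcal F$ contains a planar graph, so some $\eta=\eta(\mathcal F)\ge1$ bounds the treewidth of all $\mathcal F$-minor-free graphs [15]. The basic example is Treewidth-$\eta$-Deletion. Its family consists of the finitely many minor-minimal graphs of treewidth above $\eta$ [13], and one of them is planar because grids have unbounded treewidth.

Fomin, Lokshtanov, Misra and Saurabh [7] found a kernel of size $O_{\mathcal F}(k^{f(\mathcal F)})$. **Unless NP $\subseteq$ coNP/poly, the exponent has to grow with $\eta$ already for Treewidth-$\eta$-Deletion** [11]. Kernels with an absolute exponent are called *uniform*. They exist for Treedepth-$\eta$-Deletion [11] and for some structural parameterizations of Pathwidth-$\eta$-Deletion [10].

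**Lossy kernelization.** An $\alpha$-lossy kernel [14] may lose a factor $\alpha$ when a solution is translated back to the input. Sharma and Włodarczyk [16, Theorem 1] showed that $\alpha=2$ overcomes the lower bound. They obtained a 2-lossy compression of $\mathcal F$-Deletion into Treewidth-$\eta$-Deletion with $O_{\mathcal F}(k^5)$ vertices and size $O_{\mathcal F}(k^6)$, which is a kernel when the two problems coincide.

Their proof passes to an auxiliary supergraph and then shrinks *protrusions*, that is, subgraphs of bounded treewidth with a bounded boundary. For this they build a protrusion replacer from a finite-index equivalence of boundaried graphs, following [9], and apply it to a decomposition with a "dichotomy property". Quoting an existing replacer would shorten the text, but the proof would still depend on the finite-state machinery.

**Our results.** We show that none of this machinery is needed.

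**Theorem 1 (Uniform lossy kernel).** *Let $\mathcal F$ be a finite family of graphs that contains a planar graph, and let $\eta=\eta(\mathcal F)$. Then $\mathcal F$-Deletion has a 2-lossy kernel whose output is a minor of the input graph with $2^{O(\eta^2)}k^5$ vertices and edges. The same output is a 2-lossy compression into Treewidth-$\eta$-Deletion. In particular, Treewidth-$\eta$-Deletion has a 2-lossy kernel of this size.*

The output takes $O_{\mathcal F}(k^5\log k)$ bits, so Theorem 1 implies [16, Theorem 1] in full. It also gives a kernel for every such $\mathcal F$, connected or not, and it avoids the tower of exponentials in the replacer of [16]. We do not reprove the $(1+\epsilon)$-lossy protocol or the linear kernels on sparse graphs from that paper.

Apart from textbook facts, we use two standard algorithms that [16] also uses: a constant-factor approximation, and an exact algorithm for bounded treewidth. The role of the replacer is taken by the following lemma, which does not involve $\mathcal F$ or treewidth. Informally, a minor *mimics* a graph with terminals if disconnecting terminals is no cheaper in the minor (see Definition 7).

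**Lemma 2 (Small mimicking minors).** *Every graph with $b$ terminals is mimicked by a rooted minor with at most $2^{O(b^2)}$ vertices. For fixed $b$, such a minor can be computed in polynomial time.*

**Earlier ideas.** The outline of our kernel comes from [16]. This includes both lossy steps, the omission of components with well-connected neighborhoods, and the count that gives $k^5$. The sets $X,Z$ in Section 5 form the near-protrusion decomposition of [7], which we reprove. Marking components for pairs of vertices is standard, see [10].

Lemma 2 describes a kind of mimicking network. Eiben, Sharma and Wahlström [6] construct much smaller networks for vertex multicuts, but their theorem does not promise a minor, which we need. Chekuri and Chuzhoy [4] give small minors that preserve two linkages. Non-explicit bounds for minors follow from well-quasi-ordering, as in [7]. Bourneuf et al. [3] obtain rooted minors that preserve small separations from irrelevant-vertex theorems and monadic second-order logic. Our proof combines two familiar moves: splitting along a cut that reduces the number of terminals, as in well-linked decompositions [5], and contracting disjoint paths between nested separators, as in [13].

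**Organization of the paper.** Section 2 fixes notation and Section 3 explains the idea. We prove Lemma 2 in Section 4 and Theorem 1 in Section 5. Two folklore lemmas, marked with (★), are proved in the appendix.

## 2 Preliminaries

We write $\mathsf{opt}(G)$ for the minimum size of an $\mathcal F$-deletion set in $G$. It does not increase under taking minors. We use the following textbook facts.

- In a tree decomposition, the bags that meet a connected vertex set form a subtree.
- If every two vertices of a set share a bag, then one bag contains the whole set.
- Two vertices that share no bag are non-adjacent and are separated by the intersection of two adjacent bags, which contains neither of them.
- An $n$-vertex graph of treewidth $w$ has at most $wn$ edges.

**Lossy kernels.** Let $k\ge 1$. As in [14, 16], costs are capped at $k+1$. A feasible solution $S$ to $(G,k)$ is thus *$\beta$-approximate* if
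$$\min\{|S|,k+1\}\le\beta\cdot\min\{\mathsf{opt}(G),k+1\}.$$
An *$\alpha$-lossy compression* into a problem $\Pi$ consists of two polynomial-time algorithms. The *reduction algorithm* maps $(G,k)$ to a small instance of $\Pi$. For every $\beta\ge1$, the *solution lifting algorithm* turns a $\beta$-approximate solution to that instance into an $\alpha\beta$-approximate solution to $(G,k)$. If $\Pi$ is the original problem, the pair is an *$\alpha$-lossy kernel*.

**Proposition 3 ([12]).** *$\mathcal F$-Deletion has a deterministic polynomial-time $c$-approximation algorithm with $c=O(\log(\eta+1))$.*

**Proposition 4 ([1, 2]).** *For fixed $\mathcal F$ and $w$, given a graph of treewidth at most $w$, one can compute a tree decomposition of width at most $w$ and a minimum $\mathcal F$-deletion set in linear time.*

**Lemma 5 (★).** *Given a graph $G$ of treewidth at most $\eta$ and $W\subseteq V(G)$, one can compute in polynomial time a set $Z\supseteq W$ with $|Z|\le2(\eta+1)|W|$ such that every component of $G-Z$ has at most $2\eta+2$ neighbors.*

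**Rooted graphs.** A *rooted graph* is a graph $R$ with a set $B\subseteq V(R)$ of *terminals*. The other vertices are *inner*. An *inner component* is a component of $R-B$, and its neighbors, which are terminals, are its *attachments*. The graph $R-S$ has terminals $B\setminus S$.

A *rooted minor* is obtained by deleting edges, deleting inner vertices, and contracting edges that have an inner end. A contracted edge takes the name of one of its ends, namely the terminal if there is one.

The *torso* $\tau(R)$ is the graph on $B$ in which $u,v$ are adjacent if $R$ has a $u$–$v$ path with no internal vertex in $B$. Equivalently, it is $R[B]$ with the attachments of each inner component made into a clique.

**Lemma 6 (★).** *If every inner component of $R$ has at most $t\ge1$ attachments, then*

1. $\mathrm{tw}(\tau(R))<t\cdot(\mathrm{tw}(R)+1)$, *and*
2. $\mathrm{tw}(R)\le\max\{\mathrm{tw}(\tau(R)),\ \mathrm{tw}(R-B)+t\}$.

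## 3 Technical overview

Once the treewidth is bounded by any constant, the lifting algorithm can finish optimally, at an extra cost of at most $\mathsf{opt}(G)$. A solution to the kernel therefore only has to give a set that bounds the treewidth of $G$.

After some preprocessing we have $O_\eta(k^3)$ terminals, and every inner component has bounded treewidth and boundedly many attachments. By Lemma 6, the treewidth is then bounded exactly when that of the torso is. So it is enough to find a small minor in which every deletion can be matched in $G$ at no greater cost, as far as the torso is concerned. Being a minor takes care of the other direction, since the optimum cannot go up.

Contracting each inner component to a vertex does not work, because deleting that vertex may be cheaper than any cut of the component. We call a rooted graph *solid* if, roughly, deleting inner vertices is never better than deleting terminals. Every solid rooted minor is a safe replacement. A graph that is not solid splits into parts with fewer terminals. A solid graph either has a smaller solid minor, by Menger's theorem, or splits into parts that are not solid or have fewer terminals. Induction on the number of terminals then bounds the size.

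## 4 Small mimicking minors

In this section $R$ is a rooted graph with terminal set $B$, and $b=|B|$.

**Definition 7 (Mimicking).** Let $R'$ be a rooted minor of $R$. A *lift* of $S'\subseteq V(R')$ is a set $S\subseteq V(R)$ such that
$$|S|\le|S'|\qquad\text{and}\qquad\tau(R-S)\subseteq\tau(R'-S').$$
We say that $R'$ *mimics* $R$ if every $S'\subseteq V(R')$ has a lift.

Mimicking is transitive. Since $B$ is a lift of every set of size at least $b$, a lift can be found by trying all sets of size at most $b$.

**Lemma 8 (Gluing).** *Let $B\subseteq Y\subseteq V(R)$ and let $C_1,\dots,C_m$ partition $V(R)\setminus Y$. Suppose that $N(C_i)\subseteq B_i\subseteq Y$, and that $R_i'$ mimics $R_i=R[C_i\cup B_i]$ with terminals $B_i$. Then $R'=R[Y]\cup R'_1\cup\dots\cup R'_m$ mimics $R$. Lifts to $R$ can be assembled in polynomial time from lifts to the graphs $R_i$.*

*Proof.* The sets $C_i$ are disjoint, so $R'$ is a rooted minor of $R$. Given $S'$, let $S_i$ be a lift of $S'\cap C_i$ to $R_i$, and put $S=(S'\cap Y)\cup\bigcup_iS_i$. Then $|S|\le|S'|$ and $B\setminus S\subseteq B\setminus S'$.

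Consider a path in $R-S$ between two terminals, with no internal vertex in $B$. Cut it at its vertices in $Y$, none of which lies in $S'$. Each segment is an edge of $R[Y]$ or witnesses an edge of some $\tau(R_i-S_i)$. In the second case, replace it by a path of $R_i'-(S'\cap C_i)$ with the same ends and with interior in $C_i$. This gives a walk in $R'-S'$ between the same terminals, with no internal vertex in $B$. ∎

**Definition 9 (Solid graphs and parts).** The *width* $w(S)$ of a set $S$ of inner vertices is $|S|$ plus the largest number of attachments of an inner component of $R-S$. If there is no such component, then $w(S)=|S|$. We call $R$ *solid* if every set of inner vertices has width at least $b$.

For $A\subseteq B$, let $C_A$ be the union of the inner components of $R-S$ whose set of attachments is $A$. The *parts* of $S$ are the graphs $R_A=R[C_A\cup A\cup S]$ with terminals $A\cup S$, for all $A$ with $C_A\ne\emptyset$.

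There are at most $2^b$ parts, and each has at most $w(S)$ terminals. Lemma 8 applies to them with $Y=B\cup S$.

**Lemma 10.** *Every solid rooted minor $R'$ of $R$ mimics $R$.*

*Proof.* Let $S'\subseteq V(R')$. As $R'$ is solid, there is a set $A\subseteq B$ with $|S'\setminus B|+|A|\ge b$ that is either empty or the set of attachments of an inner component of $R'-(S'\setminus B)$. Put $S=(B\setminus A)\cup(S'\cap B)$, so that $|S|\le|S'|$. The graph $\tau(R-S)$ has vertex set $A\setminus S'$, and this set is a clique in $\tau(R'-S')$. ∎

**Lemma 11.** *Let $R$ be solid and have an inner vertex. Then*

1. *$R$ has a solid rooted minor with fewer vertices, or*
2. *there is a set $S$ with $w(S)\le b$ such that no part of $S$ with $b$ terminals is solid.*

*Proof.* Let $v$ be an inner vertex. If $R-v$ is solid, then (1) holds. Otherwise $R-v$ has a set of width less than $b$. Adding $v$ to it gives a set $S\ni v$ with $w(S)\le b$ in $R$. Suppose that $S$ does not satisfy (2). Then some part $R_A$ is solid and has $|A|+|S|=b$ terminals, so $|B\setminus A|=|S|$.

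We claim that $R-A$ has $|S|$ disjoint paths from $B\setminus A$ to $S$. If not, then by Menger's theorem some $T\subseteq V(R)\setminus A$ with $|T|<|S|$ meets all paths from $B\setminus A$ to $S$ in $R-A$. Let $D$ be an inner component of $R-(T\setminus B)$.

- If $D$ avoids $S$, then it lies in an inner component of $R-S$, so it has at most $b-|S|=|A|$ attachments.
- If $D$ meets $S$, then each attachment $u\notin A$ starts a path to $S$ whose other vertices lie in $D$. Since $D$ avoids $T$, we have $u\in T$.

In both cases $D$ has at most $|A|+|T\cap B|$ attachments. Hence $w(T\setminus B)\le|A|+|T|<b$, although $R$ is solid. This proves the claim.

Every vertex of $B\setminus A$ and of $S$ is an end of one of the paths. The paths avoid $C_A$, because $N(C_A)\subseteq A\cup S$. Contract each path onto its end in $B$, and delete all remaining inner vertices outside $C_A$. The result is $R_A$, up to the names of the terminals and the edges between them, which do not affect widths. It is therefore solid, and it no longer contains $v$. So (1) holds. ∎

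*Proof of Lemma 2.* Define
$$f(0)=0,\qquad g(b)=b+2^bf(b-1),\qquad f(b)=b+2^bg(b),$$
so that $f(b)\le2^{O(b^2)}$. We show by induction on $b$ that $R$ is mimicked by a graph with at most $f(b)$ inner vertices. For $b=0$, the empty graph is a solid rooted minor and Lemma 10 applies. Let $b\ge1$.

If $R$ is not solid, take $S$ with $w(S)<b$. All its parts have fewer than $b$ terminals. By induction and Lemma 8, $R$ is mimicked by a graph with at most $g(b)$ inner vertices.

If $R$ is solid, apply Lemma 11 for as long as it gives outcome (1). We reach a solid rooted minor $R^*$, which mimics $R$ by Lemma 10. If $R^*$ has no inner vertex, we are done. Otherwise it has a set $S$ as in outcome (2). By induction or by the previous paragraph, each part of $S$ is mimicked by a graph with at most $g(b)$ inner vertices. Lemma 8 now gives the bound $f(b)$.

This proof is an algorithm with $2^{O(b^2)}$ recursive calls. It tests solidity by trying all sets of fewer than $b$ vertices, and it finds the paths by a flow computation. ∎

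## 5 Uniform 2-lossy kernelization algorithm

Let $(G,k)$ be the input and put $t=4\eta+3$. In this section, the factors hidden in $O_\eta(\cdot)$ are polynomial in $\eta$.

**Lemma 12.** *Given an $\mathcal F$-deletion set $X$ with $|X|\le ck$, one can compute in polynomial time disjoint sets $K,Y\subseteq V(G)$ with the following properties, where $H$ denotes $G-K$ with terminals $Y$.*

1. *Every $\mathcal F$-deletion set $O$ of size at most $k$ satisfies $|K|\le2|O\cap K|$.*
2. *Every inner component of $H$ has treewidth at most $\eta$ and at most $t$ attachments.*
3. *The torso $\tau(H)$ has $O_\eta(k^4)$ vertices and edges.*

*Proof.* Call two vertices of $X$ *separable* if they are non-adjacent and some set of at most $k+\eta+1$ other vertices separates them in $G$. Compute such a set for every separable pair, and let $W$ be the union of these sets minus $X$. Lemma 5, applied to $G-X$ and $W$, gives a set $Z$ of size $O_\eta(k^3)$. No component of $G-X-Z$ is adjacent to both vertices of a separable pair, since a path through it would avoid their separator.

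Start with $K=\emptyset$. While some component of $G-X-Z$ has at least $2\eta+2$ neighbors in $X\setminus K$, add a set $Q$ of exactly $2\eta+2$ of them to $K$. Finally, put $Y=(X\setminus K)\cup Z$. The inner components of $H$ are the components of $G-X-Z$. Each has at most $2\eta+1$ attachments in $X$ and $2\eta+2$ in $Z$, which gives (2).

For (1), take a tree decomposition of $G-O$ of width at most $\eta$, and consider one of the sets $Q$. Every two vertices of $Q\setminus O$ share a bag. Otherwise they would be separable, using $O$ and the intersection of two bags. So $Q\setminus O$ lies in one bag, and $O$ contains at least half of $Q$. The sets $Q$ partition $K$.

For (3), at most $|X|\cdot|Y|=O_\eta(k^4)$ edges of $\tau(H)$ have an end in $X$. The other edges belong to the torso of $G-X$ with terminals $Z$. By Lemma 6(1) this torso has treewidth $O(\eta^2)$, so it has $O_\eta(k^3)$ edges. ∎

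The kernel consists of a single rule.

**Lossy Reduction Rule 1.** Let $K,Y,H$ be as in Lemma 12. The reduction algorithm proceeds as follows.

1. For every edge $uv$ of $\tau(H)$, mark $k+1$ inner components adjacent to both $u$ and $v$, or all of them if there are fewer. Delete the unmarked inner components and call the result $H_1$.
2. For every marked component $D$, apply Lemma 2 to $H[D\cup N_H(D)]$ with terminals $N_H(D)$. Let $G'$ be the union of $H[Y]$ and the resulting graphs. Output $(G',k)$.

The solution lifting algorithm receives a solution $S'$ to $(G',k)$. If $|S'|>k$, it returns $V(G)$. Otherwise it computes a lift $S_1$ of $S'$ to $H_1$ and a minimum $\mathcal F$-deletion set $S_2$ of $H-S_1$, and returns $K\cup S_1\cup S_2$.

By Lemma 8, the graph $G'$ with terminals $Y$ mimics $H_1$, and $S_1$ can be found in polynomial time. The next lemma and Proposition 4 show that $S_2$ can be found in polynomial time too.

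**Lemma 13.** *If $|S'|\le k$ and $\mathrm{tw}(G'-S')\le\eta$, then $\mathrm{tw}(H-S_1)\le t(\eta+1)$.*

*Proof.* Suppose that two terminals $u,v\notin S_1$ are attachments of an unmarked component. Then they are attachments of $k+1$ marked components, and one of these avoids $S_1$ because $|S_1|\le k$. Therefore
$$\tau(H-S_1)=\tau(H_1-S_1)\subseteq\tau(G'-S').$$
The inner components of $G'-S'$ and of $H-S_1$ have at most $t$ attachments. By Lemma 6(1), the torsos above have treewidth less than $t(\eta+1)$. By Lemma 6(2), $\mathrm{tw}(H-S_1)\le\max\{t(\eta+1),\eta+t\}=t(\eta+1)$. ∎

*Proof of Theorem 1.* If $\mathsf{opt}(G)>k$, then every $\mathcal F$-deletion set is optimal under the capped cost. Compute $X$ by Proposition 3. If $|X|>ck$, then $\mathsf{opt}(G)>k$, so we output the empty graph and lift every solution to $V(G)$. Otherwise we apply Lossy Reduction Rule 1.

The graph $G'$ is a minor of $H$, and hence of $G$. By Lemma 12(3), $H[Y]$ has $O_\eta(k^4)$ vertices and edges, and $O_\eta(k^5)$ components are marked. Each contributes $2^{O(t^2)}$ vertices and edges. This proves the size bound.

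Let $S'$ be a $\beta$-approximate solution to $(G',k)$, either for $\mathcal F$-Deletion or for Treewidth-$\eta$-Deletion. In both cases $\mathrm{tw}(G'-S')\le\eta$, so the lifting algorithm runs in polynomial time. It always returns an $\mathcal F$-deletion set. We may thus assume that $G$ has a minimum $\mathcal F$-deletion set $O$ with $|O|\le k$.

Every minor of $H$ has an $\mathcal F$-deletion set of size at most $|O\setminus K|$, and such a set is also a solution to Treewidth-$\eta$-Deletion. Hence
$$\min\{|S'|,k+1\}\le\beta\,|O\setminus K|.$$
If $|S'|>k$, the returned set has capped cost at most $k+1\le\beta|O|$. Otherwise $|S_1|\le\beta|O\setminus K|$ and $|S_2|\le|O\setminus K|$, and Lemma 12(1) gives
$$|K|+|S_1|+|S_2|\le2|O\cap K|+(\beta+1)|O\setminus K|\le(\beta+1)|O|\le2\beta|O|.\qquad∎$$

**Remark 14.** Only the exhaustive searches in Section 4 make the degree of the running time depend on $\eta$. In the kernel they run on graphs of treewidth at most $\eta+t$ and look for sets definable in monadic second-order logic. By [1, 2] each can be done in linear time, which makes the degree an absolute constant.

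## 6 Conclusion

A uniform 2-lossy kernel only needs to preserve how terminals can be disconnected, and a small minor can do that. Lemma 2 is the only source of superpolynomial dependence on $\eta$ in the kernel size. Does it hold with a bound polynomial in $b$? The question from [16] of a uniform $(1+\epsilon)$-lossy kernel with a single oracle call is not settled by our method, because its final exact step may cost up to $\mathsf{opt}(G)$.

## A Missing proofs

*Proof of Lemma 5.* Root a tree decomposition of width at most $\eta$, with tree $T$. For each vertex of $W$ choose a node whose bag contains it, and let $L$ be the closure of these nodes under least common ancestors. Then $|L|\le2|W|$, and every component of $T-L$ has at most two neighbors in $L$ [8, Lemmas 9.26–9.28]. Let $Z$ be the union of the bags of $L$.

The nodes whose bags meet a component $D$ of $G-Z$ lie in one component $T'$ of $T-L$. A neighbor of $D$ occurs both in a bag of $T'$ and in a bag of $L$. It therefore occurs in one of the at most two bags adjacent to $T'$. ∎

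*Proof of Lemma 6.* For (1), take an optimal tree decomposition of $R$. In every bag, replace each inner vertex by the attachments of its inner component. Bags grow by a factor of at most $t$, and every edge of $\tau(R)$ is covered. A terminal $u$ now occurs in exactly the bags that used to meet $u$ or an inner component adjacent to $u$. These vertices form a connected set, so the bags form a subtree.

For (2), take an optimal tree decomposition of $\tau(R)$. For each inner component $D$, the clique $N(D)$ lies in some bag. Add $N(D)$ to every bag of an optimal tree decomposition of $R[D]$, and attach the result to that bag. ∎
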